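\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Real}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Eigenvalues of Random Hopping Matrices Reach the Whole Outer Boundary of the Spectrum in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
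Consider a non-self-adjoint operator on $\ell^2(\Z^d)$ with independent, bounded random entries on the diagonal and between nearest neighbours. The hopping entries are non-constant and have the same support in all directions. For $d=1$ the eigenvalues of the finite sections may miss most of the boundary of the spectrum. We prove that for $d\ge2$ they approach every point of the outer boundary, with probability tending to one. The distributions may be discrete, and opposite entries need not have the same modulus. In particular, the spectral radius and the spectral abscissa of the finite sections converge to those of the operator. For sign matrices this gives the outer boundary part of the density conjecture of Chandler-Wilde, Chonchaiya and Lindner, transferred to $\Z^d$. For star-shaped supports it gives density in the whole spectrum.
\end{abstract}

\section{Introduction}

Let $K,V\subset\C$ be non-empty compact sets, where $K$ has at least two points. We denote by $\Mc$ the set of all operators $A$ on $\ell^2(\Z^d)$ whose matrix entries satisfy
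\[A(x,x)\in V,\qquad A(x,y)\in K\ \text{ if } |x-y|=1,\qquad A(x,y)=0\ \text{ if } |x-y|>1.\]
Here $|\cdot|$ is the $\ell^1$-norm. The finite section $A_n$ is the restriction of this matrix to $\Lambda_n:=\{1,\dots,n\}^d$. The two sets to be compared are
\[\sigma_\infty:=\bigcup_{n\in\N}\bigcup_{A\in\Mc}\spec(A_n),\qquad \Sigma:=\bigcup_{A\in\Mc}\spec(A).\]
Let $H$ be a random element of $\Mc$ with independent entries. We assume that the law of $H(x,y)$ depends only on $y-x$, and that its support is $V$ for $x=y$ and $K$ for $|x-y|=1$. Almost surely every $A\in\Mc$ is an entrywise limit of translates of $H$, so that
\begin{equation}\label{pe}
\spec(H)=\Sigma,\qquad \|(\lambda-A)^{-1}\|\le\|(\lambda-H)^{-1}\|\quad(A\in\Mc,\ \lambda\notin\Sigma).
\end{equation}
This is the pseudo-ergodicity argument of Davies \cite{Da}. We write $\Omega$ for the unbounded component of $\C\setminus\Sigma$ and call $\partial\Omega$ the \emph{outer boundary} of $\Sigma$.

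For $d=1$, $K=\{\pm1\}$ and $V=\{0\}$, the operator $H$ is the random hopping matrix of Feinberg and Zee \cite{FZ}. Chandler-Wilde, Chonchaiya and Lindner \cite{CCL1,CCL2} proved $\sigma_\infty\subset\Sigma$ for this model and conjectured that $\sigma_\infty$ is dense in $\Sigma$; see also \cite{CH}. Hagger \cite{Ha} showed that $\sigma_\infty$ is dense in the union of the periodic spectra. He also pointed out that his result needs all hopping entries to have the same modulus. Indeed, for $d=1$, $K=\{1,2\}$ and $V=\{0\}$ every $A_n$ is similar to a real symmetric matrix, whereas $\Sigma$ contains the ellipse $\{2e^{i\theta}+e^{-i\theta}\}$. Such discrepancies are a familiar feature of non-normal random matrices in one dimension, cf.~\cite{TCE}.

We show that, as far as the outer boundary is concerned, they do not occur for $d\ge2$. For all $K$ and $V$ as above, a single large random section $H_n$ has, with high probability, eigenvalues near every point of $\partial\Omega$. In the example $K=\{1,2\}$, the largest imaginary part of an eigenvalue of $H_n$ is $0$ for $d=1$, but tends to $d$ in probability for $d\ge2$. The reason is that in two dimensions a one-way channel can be closed to a loop. We are not aware of an earlier result of this kind for $d\ge2$.

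The usual tools do not give this. An approximate eigenvector of a non-normal matrix need not indicate a nearby eigenvalue. The limiting moments do not locate the eigenvalues either (cf.~\cite{PIBB}); they exist in the one-dimensional example, too. Instead we argue that a gap in the eigenvalues would force the Green function to decay. The principle that absence of zeros implies decay of correlations comes from statistical mechanics, and the version closest to ours is that of Regts \cite{Re}, which rests on Montel's theorem. We have three additional difficulties. Zeros are absent only with a small probability, an entry may take only two values, and determinants see only closed loops.

\section{Six Lemmas and a Theorem}

From now on let $d\ge2$.

\begin{thm}\label{theorem}
We have $\sigma_\infty\subset\Sigma$. For all $r,\varepsilon>0$ and all sufficiently large $n$,
\[\Prob\bigl(\dist(\lambda,\spec(H_n))<r\ \text{ for all }\lambda\in\partial\Omega\bigr)\ge1-n^{-d/2+\varepsilon}.\]
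In particular, $\partial\Omega\subset\clos(\sigma_\infty)\subset\Sigma$.
\end{thm}

\begin{cor}\label{cor}
\begin{itemize}
\item[(i)] $\conv\spec(H_n)\to\conv\Sigma$ in the Hausdorff metric, in probability for $d=2$ and almost surely for $d\ge3$. In the same sense, the spectral radius of $H_n$ tends to that of $H$, and for $|w|=1$
\[\max_{\lambda\in\spec(H_n)}\Real(w\lambda)\ \longrightarrow\ \max_{v\in V}\Real(wv)+d\max_{a,b\in K}\bigl|wa+\overline{wb}\bigr|.\]
\item[(ii)] If $tK\subset K$ and $tV\subset V$ for all $t\in[0,1]$, then $\sigma_\infty$ is dense in $\Sigma$. If, in addition, every hopping entry vanishes with positive probability, then $\spec(H_n)\to\Sigma$ almost surely in the Hausdorff metric.
\end{itemize}
\end{cor}

We write $G_A=G_A(\lambda):=(\lambda-A)^{-1}$, $Q_R:=\{-R,\dots,R\}^d$ and $M:=1+\max_V|v|+2d\max_K|a|$. Then $\|A\|\le M$, and the Neumann series gives
\begin{equation}\label{neumann}
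|G_A(x,y)|\le2^{-|x-y|}\qquad(|\lambda|\ge2M).
\end{equation}
The positive constants $c,C$ may change from line to line. We often use the following consequence of the two-constants theorem \cite[Section 4.3]{Ra}. Given a disk $E$ and a compact set $Y$ in a domain, there are a compact subset $Y'$ and $\theta\in(0,1)$ such that $\sup_Y|f|\le(\sup_E|f|)^\theta(\sup_{Y'}|f|)^{1-\theta}$ for all holomorphic $f$.

The first lemma is the reflection argument of \cite[Theorem 4.1]{CCL2}, applied in each coordinate.

\begin{lem}\label{reflection}
For $A\in\Mc$, every eigenvalue of $A_n$ lies in the spectrum of a periodic operator in $\Mc$.
\end{lem}

\begin{proof}
Let $A_n\psi=\lambda\psi$ with $\psi\ne0$, and extend $\psi$ by zero. For $x\in\Z^d$ put $\varphi(x)_j:=\dist(x_j,(2n+2)\Z)$ and $s(x):=\prod_j\sign\sin\frac{\pi x_j}{n+1}$. Define $\tilde A(x,y):=A(\varphi(x),\varphi(y))$ for $|x-y|\le1$, and $\tilde\psi(x):=s(x)\psi(\varphi(x))$. If $s(x)\ne0$, the equation $(\tilde A\tilde\psi)(x)=\lambda\tilde\psi(x)$ is the eigenvalue equation at $\varphi(x)$. If $x_j\in(n+1)\Z$, the contributions of the two neighbours in direction $j$ cancel and all other terms vanish. So $\tilde\psi$ is a periodic solution, and cutting it off gives $\lambda\in\spec(\tilde A)$.
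\end{proof}

The second lemma replaces Montel's theorem. It is an approximate version of the following theorem of Cartan (\cite{Ca}; see also \cite{Er}). \emph{Every sequence of quadruples $(f_1,\dots,f_4)$ of zero-free holomorphic functions on a disk with $f_1+\dots+f_4=0$ has a subsequence with one of two properties. Either for some $j$ all $f_i/f_j$ are locally bounded, or the indices split into two pairs $\{i,j\}$ with $f_i/f_j\to-1$ locally uniformly.} To remove the error term we use the differentiation argument from Borel's theorem on exponential sums.

\begin{lem}\label{cartan}
Let $E\Subset W'\Subset W$ be bounded simply connected domains. For $n$ in an infinite subset of $\N$, let $h_1,\dots,h_4$ be holomorphic on $W$, with $|h_i|\le1$ on $E$ and $|h_i|\le n^{O(1)}$ on each compact subset of $W$. Suppose that
\[e^{h_1}-e^{h_2}-e^{h_3}+e^{h_4}=O(\exp(-n^c))\quad\text{on }E.\]
Then along a subsequence one of the following holds, locally uniformly on $W'$:
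\[\text{(a) all } h_i-h_j \text{ are bounded},\qquad\text{(b) } h_1-h_2\to0,\qquad\text{(c) } h_1-h_3\to0.\]
\end{lem}

\begin{proof}
We may assume that $W$ is the unit disk. Call a sequence $p$ of holomorphic functions \emph{moderate} if $\log|p|\le(\log n)^{O(1)}$ on each compact set. Call it \emph{negligible} on a set if, for every $C$, eventually $\log|p|\le-(\log n)^C$ there. By the two-constants theorem, a moderate sequence that is negligible on some disk is negligible on every compact set. Write $h\approx\tilde h$ if $|h-\tilde h|\le(\log n)^{O(1)}$ on each compact set. After passing to a subsequence, for each pair $i,j$ either $h_i\approx h_j$ holds, or it fails along every subsequence.

\emph{Claim.} Let the $h_i$, $i\in J$, be pairwise inequivalent and let the $p_i$ be moderate. If $\sum_{i\in J}p_ie^{h_i}$ is negligible on a disk $E'\subset E$, then all $p_i$ are negligible. The same is true along every subsequence.

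We use induction on $|J|$, the case $|J|=1$ being clear. Suppose that $\log\sup_{E'}|p_j|\ge-(\log n)^{O(1)}$ along a subsequence. Along a further subsequence the same bound holds for some $p_l$ with $l\ne j$. Apply $p_j\frac{d}{dz}-p_j'$ to $\sum p_ie^{h_i-h_j}$. This removes the $j$-th term, and the result is negligible on a smaller disk. By induction,
\[p_jp_l'-p_j'p_l+p_jp_l(h_l-h_j)'\quad\text{is negligible.}\]
Fix $\rho<1$. By Jensen's formula, $p_j$ and $p_l$ have at most $(\log n)^{O(1)}$ zeros in any fixed compact set. Hence some circle about $0$ with radius in $(\rho,\frac{1+\rho}2)$ has distance at least $(\log n)^{-O(1)}$ from these zeros. Dividing out the zeros in a slightly larger disk and using Harnack's inequality, we obtain $\log|p|\ge-(\log n)^{O(1)}$ and $|p'/p|\le(\log n)^{O(1)}$ on this circle for $p=p_j,p_l$. Thus $|(h_l-h_j)'|\le(\log n)^{O(1)}$ on the circle, and hence inside it. As $\rho$ is arbitrary, $h_l\approx h_j$ along a subsequence. This contradiction proves the claim.

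Now group the four terms $\pm e^{h_i}$ into equivalence classes. The sum over a class, divided by one of its terms, is moderate, and so it is negligible by the claim. In particular no class is a singleton. If there are two classes, the terms split into two pairs whose quotients tend to $-1$.

If there is one class, then $\eta:=e^{-h_4}(e^{h_1}-e^{h_2}-e^{h_3}+e^{h_4})\to0$ uniformly on $W'$. So Cartan's theorem applies on $W'$ to $(e^{h_1},-e^{h_2},-e^{h_3},(1-\eta)e^{h_4})$. Its first alternative bounds $\Real(h_i-h_j)$ from above, which gives (a) by the Borel--Carath\'eodory inequality. Its second alternative again gives two pairs.

Finally, $|h_i-h_j|\le2<\pi$ on $E$. Therefore $1$ cannot be paired with $4$, and the other two pairings give (b) and (c).
\end{proof}

The theorem will be proved by contradiction. Let $\varepsilon\in(0,1)$, and let $U$ be an open disk centred on $\partial\Omega$. Since $\Sigma$ contains a segment (the spectrum of an operator with constant entries), we may take $U$ so small that $\Sigma\setminus U$ is infinite. \emph{In Lemmas \ref{sample} to \ref{corner} we assume that}
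\begin{equation}\label{assumption}
\Prob\bigl(\spec(H_n)\cap U=\emptyset\bigr)\ge n^{-d/2+\varepsilon}\quad\text{for infinitely many }n.
\end{equation}

Choose $\mu\in\Omega$ so close to the centre of $U$ that a nearest point $\lambda_0\in\Sigma$ to $\mu$ lies in $U$. Let $\Delta\subset\Omega$ be the open disk about $\mu$ with $\lambda_0\in\partial\Delta$. Choose a simple polygonal arc $\gamma\subset\Omega\cup\{\lambda_0\}$ from a point $\lambda_1$ with $|\lambda_1|>10M$ to $\lambda_0$, ending with a piece of $[\mu,\lambda_0]$. Let $W'\Subset W\Subset\Omega\cup U$ be simply connected neighbourhoods of $\gamma$. Let $E\Subset W'\cap\{|\lambda|>10M\}$ and $U_0\Subset W'$ be disks about $\lambda_1$ and $\lambda_0$, respectively.

Put $k:=\lceil n^{\varepsilon/d}\rceil$ and, for a finite matrix $X$, $m(X):=(\tr X^j)_{j=0}^k$. We equip $\C^{k+1}$ with the norm
\[\|m\|_*:=\inf\Bigl\{\|\nu\|:\ \nu\text{ a complex measure on }\Sigma\setminus U,\ \int z^j\,d\nu=m_j\ \ (0\le j\le k)\Bigr\},\]
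where $\|\nu\|$ is the total variation. By Lemma \ref{reflection}, $\|m(H_n)\|_*\le n^d$ on the event in \eqref{assumption}.

Let $\Fc$ be the set of the $4d$ matrix positions $(0,y)$ and $(y,0)$ with $|y|=1$, and put $\delta:=\frac13\diam K$. For $A\in\Mc$ and $R\in\N$, an \emph{$(A,R)$-sample of size $n$} consists of
\begin{itemize}
\item a translate $\Lambda\supset Q_R$ of $\Lambda_n$,
\item an operator $B\in\Mc$ whose entries on $Q_R\times Q_R$ are within $1/R$ of those of $A$,
\item values $b_e\in K$ with $|b_e-B(e)|\ge\delta$ for $e\in\Fc$,
\end{itemize}
such that
\begin{equation}\label{close}
\|m(B^S)-m(B^\emptyset)\|_*\le6n^d\quad\text{for all }S\subset\Fc.
\end{equation}
Here $B^S$ is the restriction of $B$ to $\Lambda$, with $B(e)$ replaced by $b_e$ for $e\in S$.

The third lemma is the only probabilistic one. It uses Kleitman's solution of the Littlewood--Offord problem (\cite{Kl}, \cite[\S4]{Bo}). \emph{If $N$ vectors in a normed space have norm at least $1$, then at most $\binom{N}{\lfloor N/2\rfloor}$ of their $2^N$ subset sums lie in a given set of diameter less than $1$.}

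\begin{lem}\label{sample}
For all $A\in\Mc$ and $R\in\N$ there are $(A,R)$-samples of arbitrarily large size.
\end{lem}

\begin{proof}
Place $N\ge c(n/k)^d$ translates of $Q_R$ in $\Lambda_n$, at mutual distances greater than $k$. Let $\xi_i$ be the block of entries of $H$ with both indices in the $i$-th cube, and condition on all other entries. A closed walk of length at most $k$ meets at most one cube. Hence $m(H_n)$ has the form $u_0+\sum_iu_i(\xi_i)$. Let $\xi_i'$ be independent copies of the $\xi_i$, and put
\[q_i:=\Prob\bigl(\|u_i(\xi_i)-u_i(\xi_i')\|_*>3n^d\bigr).\]

Fix $q>0$ and suppose that $q_i\ge q$ for all $i$. Generate the blocks by sampling the pairs $(\xi_i,\xi_i')$ and selecting one member of each pair by a fair coin. By Chebyshev's inequality, at least $qN/2$ of the differences have norm greater than $3n^d$, except with probability $4/(qN)$. By Kleitman's theorem, the conditional probability of $\|m(H_n)\|_*\le n^d$ is therefore $O((qN)^{-1/2})=O(n^{-d/2+\varepsilon/2})$. In view of \eqref{assumption}, there are thus infinitely many $n$ for which some choice of the other entries and some $i$ give $q_i<q$. Translate this $i$-th cube to $Q_R$.

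For $e\in\Fc$ choose $a_e\in K$ with $|a_e-A(e)|\ge\frac12\diam K$. Sample the entries of the block and the values $b_e$ independently from their laws, conditioned to lie within $\min(1/R,\delta/4)$ of the entries of $A$ and of the $a_e$, respectively. Each of the resulting $2^{4d}$ blocks $\beta^S$ has a density at most $C$ with respect to the law of $\xi_i$, where $C$ does not depend on $n$ or $q$. So $\|u_i(\beta^S)-u_i(\xi_i')\|_*>3n^d$ has probability at most $Cq$. If we take $q<2^{-4d}/C$, there is an outcome for which none of these events occurs, and \eqref{close} follows.
\end{proof}

The fourth lemma combines the previous two. From here on, only the infinite operators appear.

\begin{lem}\label{continuation}
For $A\in\Mc$ and $|x-y|=1$, the function $G_A(x,y)$ extends holomorphically from $U_0\cap\Delta$ to $U_0$. The extensions are bounded by a constant independent of $A$, $x$ and $y$.
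\end{lem}

\begin{proof}
Given a sample, choose measures $\nu_S$ on $\Sigma\setminus U$ with moments $m(B^S)-m(B^\emptyset)$ and $\|\nu_S\|\le7n^d$, where $\nu_\emptyset=0$. Put $h_S(\lambda):=\int\log(1-z/\lambda)\,d\nu_S(z)$ on $E$. Since $\nu_S$ has total mass zero, $h_S'=\int(\lambda-z)^{-1}d\nu_S$. So $h_S$ extends to $W$ and is $O(n^d)$ on compact subsets. Comparing power series in $1/\lambda$, we get
\begin{equation}\label{logdet}
h_S(\lambda)=\log\frac{\det(\lambda-B^S)}{\det(\lambda-B^\emptyset)}+O(n^d2^{-k})\quad\text{on }E.
\end{equation}
As $|\tr(B^S)^j-\tr(B^\emptyset)^j|\le4jM^j$, we have $|h_S|\le1$ on $E$ for large $n$. A determinant is affine in each row and in each column. Hence, if $f,f'\in\Fc$ are distinct positions in the same row or column, the quadruple
\[\bigl(h_S,\ h_{S\triangle\{f\}},\ h_{S\triangle\{f'\}},\ h_{S\triangle\{f,f'\}}\bigr)\]
satisfies the hypotheses of Lemma \ref{cartan}, with constants independent of the sample.

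Let $e=(0,y)\in\Fc$. We claim that $h_{\{e\}}$ is locally bounded on $W'$ along every sequence of samples with $n\to\infty$, where $A$ and $R$ may vary. It suffices to find a locally bounded subsequence. Pass to a subsequence along which one alternative of Lemma \ref{cartan} holds for each of the quadruples above. Call $f$ \emph{bad at $S$} if $h_S-h_{S\triangle\{f\}}$ is not locally bounded. In that case (a) and (b) fail, so
\begin{equation}\label{bad}
h_S-h_{S\triangle\{f'\}}\to0\quad\text{for every other $f'\in\Fc$ in the row or column of }f.
\end{equation}
In particular, at most one position in column $0$ is bad at any given $S$.

Suppose that $e$ is bad at $\emptyset$. The origin has $2d-1\ge3$ neighbours $y'\ne y$. For one of them, $f:=(y',0)$ is bad neither at $\emptyset$ nor at $\{e\}$. Then $e$ is also bad at $\{f\}$. Put $e':=(0,y')$. For $S=\emptyset$ and for $S=\{f\}$, \eqref{logdet} and \eqref{bad} show that
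\[\frac{\det(\lambda-B^{S\cup\{e'\}})}{\det(\lambda-B^S)}=1-(b_{e'}-B(e'))\,(\lambda-B^S)^{-1}(y',0)\ \longrightarrow\ 1\quad\text{on }E.\]
By Vitali's theorem, $(\lambda-B^S)^{-1}(y',0)\to0$ locally uniformly on $\{|\lambda|>M\}$. So the coefficient $B^S(y',0)$ of $\lambda^{-2}$ tends to $0$. This means that both $B(f)\to0$ and $b_f\to0$, which contradicts $|b_f-B(f)|\ge\delta$. The claim is proved.

It follows that $|h_{\{e\}}|\le C$ on $U_0$ for all samples of sufficiently large size. Now fix $A$ and use Lemma \ref{sample} with $R,n\to\infty$. By \eqref{logdet} and the Neumann series, the functions $(1-\exp h_{\{e\}})/(b_e-B(e))$ converge to $G_A(y,0)$ on $E$. By Vitali's theorem they converge on $W'$. The limit equals $G_A(y,0)$ along $\gamma\setminus\{\lambda_0\}$, and hence on $U_0\cap\Delta$. Since $\Mc$ is translation invariant, the lemma follows.
\end{proof}

We now pass from neighbouring sites to distant ones. Fix $a\in K\setminus\{0\}$ and $v\in V$. Let $A_0\in\Mc$ have all hopping entries equal to $a$ and all diagonal entries equal to $v$. It is normal, has no eigenvalues, and its spectrum is $I_v:=v+a[-2d,2d]$. The entries of $G_0:=G_{A_0}$ decay exponentially in $|x-y|$, locally uniformly in $\lambda\notin I_v$. Let $\Mc_0$ be the set of all $A\in\Mc$ that differ from $A_0$ in finitely many entries.

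\begin{lem}\label{minors}
There is a disk $U_1$ about $\lambda_0$ that is disjoint from $\spec(A)$ for all $A\in\Mc_0$. For every compact subset of $W_1:=\Omega\cup U_1$ there is a constant $C$ such that, on this set,
\begin{equation}\label{minor}
\bigl|\det\bigl(G_A(x_i,y_j)\bigr)_{i,j=1}^m\bigr|\le C^{1+\sum_i|x_i-y_i|}\qquad(A\in\Mc_0,\ m\le4,\ x_i,y_i\in\Z^d).
\end{equation}
Moreover, for every $\eta>0$ there is a constant $C_\eta$ such that, at $\lambda=\lambda_0$,
\begin{equation}\label{subexp}
|G_A(x,y)|\le C_\eta e^{\eta|x-y|}\qquad(A\in\Mc_0,\ x,y\in\Z^d).
\end{equation}
\end{lem}

\begin{proof}
For a finite set $P$ of positions, let $T$ be the matrix with an indeterminate $t_e$ at each $e\in P$ and zeros elsewhere. The polynomial $F_P(T):=\det(I-G_AT)$ is affine in each variable. The coefficient of $\prod_it_{(y_i,x_i)}$ is $\pm\det(G_A(x_i,y_j))$. Let $\|F_P\|$ be the largest modulus of a coefficient.

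\emph{Step 1: neighbouring and diagonal positions.} Let $A\in\Mc$, and first let $P$ consist of pairs of neighbours. Choose $\delta_e$ with $A(e)+\delta_e\in K$ and $|\delta_e|\ge\delta$. If $t_e\in\{0,\delta_e\}$ for all $e$, then changing one entry at a time writes $F_P(T)$ as a product of at most $|P|$ factors $1-\delta_{(x,y)}G_B(y,x)$ with $B\in\Mc$. We interpolate these $2^{|P|}$ values and apply Lemma \ref{continuation}. It follows that the coefficients extend from $U_0\cap\Delta$ to $U_0$, with $\|F_P\|\le C^{|P|}$. By \eqref{pe}, the same bound holds on compact subsets of $\Omega$.

Diagonal variables are reduced to this case, one at a time. Write $\partial_x:=\partial/\partial t_{(x,x)}$ and let $t_{(x,x)}=0$. The resolvent equation in row $x$ gives
\begin{equation}\label{diagonal}
\partial_xF(T)=-F(T)\,G_{A+T}(x,x)=-\frac{F(T^x)}{\lambda-A(x,x)},
\end{equation}
where $T^x$ is $T$ with the off-diagonal part of row $x$ replaced by that of $-A$.

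\emph{Step 2: the disk $U_1$.} Apply Step 1 to $A_0$. The functions $(\lambda-v)G_0(x,x)$ and $(\lambda-v)^2(G_0(x,x)G_0(y,y)-G_0(x,y)^2)$ extend to $U_0$, with bounds independent of $x,y$. Hence so does $(\lambda-v)^2G_0(x,y)^2$. On a small disk in $U_0\cap\Delta$ this function decays exponentially in $|x-y|$. By the two-constants theorem it does so uniformly near $\lambda_0$.

Let $\lambda\to\lambda_0$ along $[\mu,\lambda_0)$. Then $|\lambda-\lambda_0|=\dist(\lambda,\Sigma)\le\dist(\lambda,I_v)\le|\lambda-v|$. So the kernel of the convolution operator $(\lambda-\lambda_0)G_0$ is dominated by $Ce^{-c|x-y|}$. It tends to zero entrywise by the spectral theorem, because $A_0$ has no eigenvalues. Thus $\|(\lambda-\lambda_0)G_0\|\to0$, which implies $\lambda_0\notin I_v$. This holds for every choice of $v\in V$, so also $\lambda_0\notin V$.

Choose $U_1\Subset U_0$ with closure disjoint from $I_v\cup V$. For $A\in\Mc_0$, the function $\det(I-G_0(A-A_0))$ is holomorphic on $U_1$. On $U_1\cap\Delta$ its reciprocal is $\det(I-G_A(A_0-A))$, which extends holomorphically to $U_1$ by Step 1. So it has no zeros, and $\spec(A)\cap U_1=\emptyset$.

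\emph{Step 3: distant positions.} Let $A\in\Mc_0$. Call $(x,y)$ \emph{long} if $|x-y|\ge2$, and put $w(P):=\sum_{(x,y)\in P}(1+|x-y|)$. We show by induction on $m$ that $\|F_P\|\le C_m^{w(P)}$, locally uniformly on $W_1$, if $P$ has at most $m$ long positions. This implies \eqref{minor}. The case $m=0$ follows from Steps 1 and 2.

Let $(y,x)\in P$ be long, and let $\pi$ be a shortest lattice path from $y$ to $x$. Form $P'$ from $P$ by removing $(y,x)$ and adding $(x,x)$, $(y,y)$ and the directed steps of $\pi$. Then $w(P')\le3w$, where $w:=w(P)$. Put
\[F:=F_{P'},\qquad p:=F\cdot G_{A+T}(x,y),\qquad q:=F\cdot G_{A+T}(y,x).\]
These are polynomials, affine in each variable, and they satisfy
\[F_{P'\cup\{(y,x)\}}=F-t_{(y,x)}\,p,\qquad pq=\partial_xF\,\partial_yF-F\,\partial_x\partial_yF.\]
We have to bound the coefficients of $p$. By induction, $|pq|\le C^w$ when all variables have modulus one. In $q$, the product of the variables along $\pi$ has the coefficient $\pm D$, where $D:=\det(G_A(z,z'))_{z,z'\in\pi}$.

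Recall that the Mahler measure of a polynomial is the geometric mean of its modulus over the unit torus. It is multiplicative. For a polynomial that is affine in each variable, it is at least the modulus of every coefficient, by Jensen's formula in each variable. Hence every coefficient $\alpha$ of $p$ satisfies
\begin{equation}\label{divide}
\log|\alpha(\lambda)|\le Cw-\log|D(\lambda)|,
\end{equation}
locally uniformly on $W_1$. The subharmonic functions $w^{-1}\log|D|$ are locally uniformly bounded above, by the case $m=0$. They are bounded below at $\lambda_1$, because $\|\lambda_1G_A(\lambda_1)-I\|\le\frac12$. Since $W_1$ is connected, they are bounded in $L^1_{\mathrm{loc}}(W_1)$ \cite[Theorem 4.1.9]{Ho}. We average \eqref{divide} over small disks and use that $\log|\alpha|$ is subharmonic. This gives $\log|\alpha|\le Cw$ and completes the induction.

\emph{Step 4: proof of \eqref{subexp}.} On a disk $U_2\Subset U_1$ about $\lambda_0$ we have $|G_A(x,y)|\le C^{1+|x-y|}$. On a compact segment $J\subset U_2\cap[\mu,\lambda_0)$ we have $|G_A(x,y)|\le C_J$ by \eqref{pe}, with $C_J\ge1$. Let $\omega$ be the harmonic measure of $J$ in $U_2\setminus J$, seen from $\lambda_0$. Then $|G_A(x,y)|\le C_JC^{(1-\omega)(1+|x-y|)}$ at $\lambda_0$. The tip of a slit is a regular boundary point, so $\omega\to1$ as $J$ is prolonged towards $\lambda_0$.
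\end{proof}

The last lemma uses $\lambda_0\in\Sigma$ to find an operator that transmits around a corner with subexponential loss. For $A\in\Mc_0$, let $\supp A$ be the set of sites that occur as an index of a non-zero entry of $A-A_0$. For $Z\subset\Z^d$, let $A|Z$ have the entries of $A$ on $Z\times Z$ and those of $A_0$ elsewhere. Note that $\Mc_0$ is invariant under the symmetries of $\Z^d$ and under transposition.

\begin{lem}\label{corner}
For all large $L$ there are $B\in\Mc_0$ and $p,q\in\Z^d$ such that, as $L\to\infty$,
\[\supp B\cup\{p,q\}\subset\{z:\ z_1,z_2\ge0,\ |z|\le CL\},\qquad p_1=o(L),\quad q_2=o(L),\quad q_1\ge L/2,\]
and $|G_B(p,q)|\ge e^{-o(L)}$ at $\lambda=\lambda_0$.
\end{lem}

\begin{proof}
All resolvents are taken at $\lambda_0$. Put $c_0:=5^{-d}/(2M)$. We first show that for every $L$ there are $A\in\Mc_0$ with $\supp A\subset Q_{L+1}$ and $y\in Q_{L+1}\setminus Q_{L-1}$ such that
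\begin{equation}\label{start}
|G_A(0,y)|\ge c_0L^{-d}.
\end{equation}
Suppose not. Let $A\in\Mc$ and $\psi\in\ell^2(\Z^d)$, and let $\chi$ be the indicator of $Q_L$. Apply $G_{A|Q_{L+1}}$ to $(\lambda_0-A)\chi\psi=\chi(\lambda_0-A)\psi+[\chi,A]\psi$. This gives
\[|\psi(0)|\le C_L\sum_{z\in Q_L}|((\lambda_0-A)\psi)(z)|+c_0ML^{-d}\sum_{z\in Q_{L+1}}|\psi(z)|.\]
The same holds around every site. Taking $\ell^2$-norms, we get $\|\psi\|\le C_L'\|(\lambda_0-A)\psi\|+\frac12\|\psi\|$. This applies to all $A\in\Mc$ and to their transposes, contradicting $\lambda_0\in\Sigma$.

So let \eqref{start} hold, and assume $y_1\ge L$ by symmetry. Call a quantity \emph{large} if its modulus is at least $e^{-o(L)}$. All Green functions below are at most $e^{o(L)}$ by \eqref{subexp}, and all sums have $O(L^d)$ terms. Hence, if a sum of products is large, then all factors of one of its terms are large.

Put $A':=A|\{z_1>0\}$. The identity $G_A=G_{A'}+G_A(A-A')G_{A'}$ yields $x\in Q_{L+1}$ with $x_1\le1$ such that $G_{A'}(x,y)$ is large. Next put $B_h:=A'|\{z_2\ge h\}$. Then $B_{-L-1}=A'$ and $B_{L+2}=A_0$, and $G_0(x,y)=O(e^{-cL})$. So for some $h$,
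\[G_{B_h}(x,y)-G_{B_{h+1}}(x,y)=\bigl(G_{B_h}(B_h-B_{h+1})G_{B_{h+1}}\bigr)(x,y)\]
is large. This gives $z,z'\in Q_{L+1}$ with $|z-z'|\le1$ and $z_2,z_2'\in\{h,h+1\}$ such that $G_{B_h}(x,z)$ and $G_{B_{h+1}}(z',y)$ are large.

If $z_1\ge L/2$, take $(B,p,q):=(B_h,x,z)$. Otherwise take the image of $(B_{h+1}^T,y,z')$ under the reflection $u\mapsto L+2-u$ of the first coordinate. After shifting the second coordinate by $-h$, we have in both cases
\[\supp B\subset\{z_1,z_2\ge0\},\qquad p_1\le2,\qquad q_1\ge L/2,\qquad q_2\in\{0,1\},\]
and $G_B(p,q)$ is large. The identity $G_B=G_0+G_0(B-A_0)G_B$ and the exponential decay of $G_0$ now force $\dist(p,\supp B)=o(L)$. A final translation by $o(L)$ moves $p$ into the quadrant.
\end{proof}

It remains to close four corners to a loop. This step is in the spirit of Hammersley's construction of self-avoiding polygons from walks \cite{Ham}.

\begin{proof}[Proof of Theorem \ref{theorem}]
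The inclusion $\sigma_\infty\subset\Sigma$ follows from Lemma \ref{reflection}. The compact set $\partial\Omega$ is covered by finitely many small disks centred on it, and $\varepsilon$ is arbitrary. So it suffices to show that \eqref{assumption} is impossible.

Fix a small $\eta>0$ and put $l:=\lceil\eta L\rceil$. Take $B,p,q$ from Lemma \ref{corner} and translate them by $(l,l,0,\dots,0)$. Let $\rho_j$ be the reflection that changes the sign of the $j$-th coordinate. Define $(B_i,s_i,t_i)$ for $i=1,\dots,4$ to be
\[(B,\,p,\,q),\qquad(\rho_2B^T,\,\rho_2q,\,\rho_2p),\qquad(\rho_1\rho_2B,\,\rho_1\rho_2p,\,\rho_1\rho_2q),\qquad(\rho_1B^T,\,\rho_1q,\,\rho_1p).\]
With indices modulo $4$, we have for large $L$
\[G_{B_i}(s_i,t_i)=G_B(p,q),\qquad|s_i-t_{i-1}|\le3l.\]
The sets $Z_i:=\supp B_i\cup\{s_i,t_i\}$ have mutual distances at least $2l$. Therefore $A:=A_0+\sum_i(B_i-A_0)$ belongs to $\Mc_0$. Put $\Gamma_{ij}:=G_A(s_i,t_{j-1})$ and
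\[\Phi(\lambda):=\sum_\tau\sign(\tau)\prod_{i=1}^4\Gamma_{i,\tau(i)},\]
where $\tau$ runs over the nine permutations of $\{1,\dots,4\}$ without fixed points. We estimate $\Phi(\lambda_0)$ in two ways.

The function $\Phi$ is the determinant of $\Gamma$ with its diagonal removed, so it is a fixed polynomial in the principal minors of $\Gamma$. By \eqref{minor}, $|\Phi|\le C^l$ locally uniformly on $W_1$. Every term of $\Phi$ contains a factor $G_A(s_2,t_j)$ with $j\ne1$, and the first coordinates of these two points differ by at least $L/3$. So \eqref{neumann} gives $|\Phi|\le9\cdot2^{-L/3}$ on $E$. By the two-constants theorem,
\begin{equation}\label{upper}
|\Phi(\lambda_0)|\le C^le^{-cL},
\end{equation}
where $c$ and $C$ do not depend on $\eta$.

Now work at $\lambda_0$, and call a quantity \emph{small} if it is $O(e^{-c'l+o(L)})$, where $c'$ is the decay rate of $G_0$. By \eqref{subexp} and $G_{B_i}=G_0+G_{B_i}(B_i-A_0)G_0$, the entry $G_{B_i}(x,z)$ is small for $x\in Z_i$ and $z\in Z_j$, $j\ne i$. The identity $G_A=G_{B_i}+G_{B_i}(A-B_i)G_A$ then shows that $G_A(s_i,t_j)-G_{B_i}(s_i,t_j)$ is small for all $i,j$. Thus $\Gamma_{i,i+1}-G_B(p,q)$ is small, and so are all other entries of $\Gamma$. By Lemma \ref{corner} the cycle $i\mapsto i+1$ dominates, and
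\[|\Phi(\lambda_0)|\ge\tfrac12|G_B(p,q)|^4\ge e^{-o(L)}.\]
For sufficiently small $\eta$ this contradicts \eqref{upper} as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We have $\spec(H_n)\subset\Sigma$ and $\conv\partial\Omega=\conv\Sigma$. So the convergence follows from Theorem \ref{theorem}, together with the Borel--Cantelli lemma if $d\ge3$. The value of $\max_\Sigma\Real(w\lambda)$ is found as in \cite{Ha2}. The stated expression bounds the Hermitian part of $wA$ from above for every $A\in\Mc$. It is attained on the spectrum of a Laurent operator with symbol $v+\sum_j(ae^{i\theta_j}+be^{-i\theta_j})$.

(ii) Here $t\sigma_\infty\subset\sigma_\infty$ for $t\in[0,1]$. Given $\lambda\in\Sigma\setminus\{0\}$, let $s\ge1$ be maximal with $s\lambda\in\Sigma$. Then $s\lambda\in\partial\Omega\subset\clos(\sigma_\infty)$, and hence $\lambda\in\clos(\sigma_\infty)$.

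For the last statement fix $A\in\Mc$ and $m\in\N$. With positive probability, all entries joining a given translate of $\Lambda_m$ to its complement vanish, and the entries inside are as close to those of $A_m$ as we wish. The eigenvalues of this block are then eigenvalues of $H_n$ for all large $n$, provided the block lies in $\N^d$. By independence such a block exists almost surely. Since $\sigma_\infty$ is dense in the compact set $\Sigma$, the assertion follows.
\end{proof}

The hypotheses cannot simply be dropped. The example $K=\{1,2\}$ shows that the theorem fails for $d=1$. It also fails if opposite directions are allowed to have different supports: if all backward hopping entries vanish, then $H_n$ is triangular. The laws themselves, however, may depend on the direction, so that a strong average drift is permitted.

Theorem \ref{theorem} shows that $\Sigma\setminus\clos(\sigma_\infty)$ is contained in the bounded components of $\C\setminus\clos(\sigma_\infty)$. For star-shaped supports, for instance $K=[0,1]$ or $K=[-1,1]$ with $V=\{0\}$, there are no such components. For sign matrices we have not excluded them, so we do not claim density in all of $\Sigma$ in that case. We also do not know whether the convergence in Corollary \ref{cor}(i) is almost sure for $d=2$.

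\begin{thebibliography}{99}

\bibitem{Bo} B.~Bollob\'as: \emph{Combinatorics}, Cambridge University Press, 1986.

\bibitem{Ca} H.~Cartan: \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. 45 (1928), 255--346.

\bibitem{CCL1} S.N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner: \emph{Eigenvalue problem meets Sierpinski triangle: computing the spectrum of a non-self-adjoint random operator}, Operators and Matrices 5 (2011), 633--648.

\bibitem{CCL2} S.N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner: \emph{On the spectra and pseudospectra of a class of non-self-adjoint random matrices and operators}, Operators and Matrices 7 (2013), 739--775.

\bibitem{CH} S.N.~Chandler-Wilde and R.~Hagger: \emph{On symmetries of the Feinberg--Zee random hopping matrix}, arXiv:1509.00791.

\bibitem{Da} E.B.~Davies: \emph{Spectral theory of pseudo-ergodic operators}, Comm. Math. Phys. 216 (2001), 687--704.

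\bibitem{Er} A.~Eremenko: \emph{A counterexample to Cartan's conjecture on holomorphic curves omitting hyperplanes}, Proc. Amer. Math. Soc. 124 (1996), 3097--3100.

\bibitem{FZ} J.~Feinberg and A.~Zee: \emph{Non-Hermitian localization and delocalization}, Phys. Rev. E 59 (1999), 6433--6443.

\bibitem{Ha} R.~Hagger: \emph{The eigenvalues of tridiagonal sign matrices are dense in the spectra of periodic tridiagonal sign operators}, arXiv:1412.1724.

\bibitem{Ha2} R.~Hagger: \emph{On the spectrum and numerical range of tridiagonal random operators}, arXiv:1407.5486.

\bibitem{Ham} J.M.~Hammersley: \emph{The number of polygons on a lattice}, Proc. Cambridge Philos. Soc. 57 (1961), 516--523.

\bibitem{Ho} L.~H\"ormander: \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Kl} D.J.~Kleitman: \emph{On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors}, Adv. Math. 5 (1970), 155--157.

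\bibitem{PIBB} M.~Pavliuk, A.~Iliasov, E.J.~Bergholtz and T.~Bzdu\v{s}ek: \emph{Universal aspects of bulk density of states in non-Hermitian lattices}, arXiv:2608.14508.

\bibitem{Ra} T.~Ransford: \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Re} G.~Regts: \emph{Absence of zeros implies strong spatial mixing}, arXiv:2111.04809.

\bibitem{TCE} L.N.~Trefethen, M.~Contedini and M.~Embree: \emph{Spectra, pseudospectra, and localization for random bidiagonal matrices}, Comm. Pure Appl. Math. 54 (2001), 595--623.

\end{thebibliography}

\end{document}
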